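\documentclass[oneside,a4paper,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{plain}
\newtheorem*{rA}{Theorem \ref{t.omega}}
\newtheorem*{rB}{Theorem \ref{t.transfinite}}
\newtheorem*{rC}{Theorem \ref{t.uncountable}}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\cals}{\mathcal{S}}
\newcommand{\calb}{\mathcal{B}}
\newcommand{\LO}{\mathrm{LO}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\title{Elusiveness games and large cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the elusiveness game of a graph property, Seeker tries to decide the property without asking about every pair of vertices, and Hider tries to prevent this. Csern\'ak and Soukup, and later Elekes, K\'atay and Kocsis, asked whether these games are determined on infinite vertex sets. We show that elusiveness games can simulate arbitrary games on the integers, and use this to settle the question for definable properties. For the game of length $\omega$, determinacy for all Borel properties is equivalent to the existence of a sharp for every real, and determinacy for all first-order properties is equivalent to the existence of $0^\sharp$. For the transfinite game on $\nat$, determinacy for Borel properties is equivalent to the determinacy of a class of games of variable countable length. It implies the Axiom of Determinacy in $L(\mathbb R)$ and follows from large cardinals. On uncountable vertex sets, ZFC proves that the game of a certain first-order property is undetermined.
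\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsubsection*{\textbf{1.1. History}}

Let $\cals$ be a property of graphs on a vertex set $V$. Seeker asks about pairs of vertices one at a time, and Hider declares each of them to be an edge or a non-edge. Seeker wins if the answers decide $\cals$ while some pair is still unasked. For finite $V$ this game goes back to Rosenberg \cite{Ro}. The Aanderaa--Karp--Rosenberg Conjecture predicts that Hider wins it for every nontrivial monotone property; Kahn, Saks and Sturtevant \cite{KSS} proved this when $|V|$ is a prime power.

Csern\'ak and Soukup \cite{CS} extended the game to infinite $V$ by letting it run transfinitely. We denote their game by $T_V(\cals)$. Elekes, K\'atay and Kocsis \cite{EKK} studied the game $G(\cals)$ on $V=\nat$ that is stopped after $\omega$ turns. In infinite games there are two candidates for the notion of elusiveness. A property is \emph{elusive} if Seeker has no winning strategy in $T_V(\cals)$, and \emph{strongly elusive} if Hider has one. For $G(\cals)$ the corresponding terms are \emph{$\infty$-elusive} and \emph{strongly $\infty$-elusive}. Both papers ask whether the two notions agree, that is, whether the games are determined; see \cite[Section~3]{CS} and \cite[Section~6]{EKK}.

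The closest earlier results are those of \cite[Section~6]{EKK}. There $G(\cals)$ is shown to be determined if $\cals$ is $\mathbf{\Delta}^0_2$, or monotone and Borel. For a general Borel property Seeker's winning set is co-analytic, and it can be complete co-analytic. This rules out a direct appeal to Borel determinacy. It does not rule out a proof in ZFC, since a game with a complicated winning set may have a simple winning strategy, as the example in \cite{EKK} does.

\subsubsection*{\textbf{1.2. Results}}

We show that the determinacy of these games is a large cardinal principle. A property is \emph{first-order} if a single sentence in the language of graphs defines it.

\begin{rA}
The following are equivalent.
\begin{itemize}
\item[(a)] $G(\cals)$ is determined for every $G_\delta$ graph property $\cals$.
\item[(b)] $G(\cals)$ is determined for every Borel graph property $\cals$.
\item[(c)] $x^\sharp$ exists for every real $x$.
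\end{itemize}
Moreover, $G(\cals)$ is determined for every first-order property $\cals$ if and only if $0^\sharp$ exists.
\end{rA}

So the $\mathbf{\Delta}^0_2$ theorem of \cite{EKK} is optimal in ZFC. In G\"odel's universe $L$, some first-order property is $\infty$-elusive but not strongly $\infty$-elusive.

The transfinite game is much stronger. In an \emph{enumeration game}, Player I lists the natural numbers in a transfinite order of her choice, and Player II attaches a bit to each number when it is listed. The winner is decided by the order and the bits.

\begin{rB}
The following are equivalent.
\begin{itemize}
\item[(a)] $T_\nat(\cals)$ is determined for every $G_\delta$ graph property $\cals$.
\item[(b)] $T_\nat(\cals)$ is determined for every Borel graph property $\cals$.
\item[(c)] Every Borel enumeration game is determined.
\item[(d)] Every analytic enumeration game is determined.
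\end{itemize}
These statements imply that analytic games of every fixed countable length are determined, and hence that $L(\mathbb R)\models\mathrm{AD}$. They follow from Neeman's determinacy principle \textup{(N)} for games of continuously coded length.
\end{rB}

On uncountable vertex sets no additional axiom can help.

\begin{rC}
There is a first-order property $\cals$ such that $T_V(\cals)$ is undetermined for every uncountable set $V$.
\end{rC}

We also prove that the set of sentences defining $\infty$-elusive properties is $\Pi^1_2$-complete (Corollary~\ref{c.complete}). Thus even first-order $\infty$-elusive properties admit no simple characterization.

All of this comes from one construction. A graph property sees only the final graph, whereas Seeker's only freedom is the order of her questions. We design properties that force Hider to write this order into the graph, truthfully. Two ingredients are borrowed: the use of a recognizable configuration of special vertices, as in the scorpion property of \cite{BEL}, and the use of a rigid skeleton in which every pair matters, as in \cite[Section~5]{EKK}. Our properties are not monotone, and the results have no bearing on the finite conjecture.

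\subsubsection*{\textbf{1.3. Paper outline}}

Section~2 fixes the games and collects the facts about determinacy that we quote. Section~3 contains the construction. Sections~4, 5 and 6 apply it to the three settings above, and Section~7 lists open problems.

\section{Preliminaries}

\subsubsection*{\textbf{2.1. The formal setting}}

We work in ZFC. A graph on $V$ is a subset of $[V]^2$, and a \textbf{graph property} is an isomorphism-invariant class of graphs. Graphs on $\nat$ form the Cantor space $2^{[\nat]^2}$. For a pair $e$, we write $G^e$ for the graph that differs from $G$ exactly at $e$.

A position colors each pair green (edge), red (non-edge) or white (unasked). Its \textbf{completions} are the graphs that contain every green pair and no red pair. It \textbf{decides} $\cals$ if all completions lie in $\cals$ or none does. All pairs start white. In each turn Seeker asks a white pair and Hider colors it.
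\begin{itemize}
\item The game $G(\cals)$ is played on $\nat$ and has $\omega$ turns. Seeker wins if the final position decides $\cals$ and has a white pair.
\item The game $T_V(\cals)$ continues, through limit turns if necessary, until the position decides $\cals$. Seeker wins if a white pair remains at that moment.
\end{itemize}
Two games are \textbf{equivalent} if each player has a winning strategy in one of them exactly when the corresponding player has one in the other. Seeker corresponds to Player I and Hider to Player II.

\subsubsection*{\textbf{2.2. Games of length $\omega$}}

For $A\subseteq 2^\nat\times 2^\nat$, let $H(A)$ be the game in which I and II alternately play bits $p(0),q(0),p(1),q(1),\ldots$, and II wins if and only if $(p,q)\in A$.

\begin{fact}[Martin \cite{Ma}, Harrington \cite{Ha}]\label{f.sharps}
All analytic games are determined if and only if $x^\sharp$ exists for every real $x$. All lightface $\Sigma^1_1$ games are determined if and only if $0^\sharp$ exists.
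\end{fact}

As usual, it does not matter whether the moves are bits or natural numbers, or which player has the analytic winning set. Every analytic subset of a Polish space $X$ is the projection of a $G_\delta$ subset of $X\times 2^\nat$ \cite[Section~14]{Ke}. Every $\Sigma^1_1$ subset of $2^\nat\times2^\nat$ is the projection of an arithmetical subset of $(2^\nat)^3$.

\subsubsection*{\textbf{2.3. Long games}}

For a countable ordinal $\alpha\geq\omega$, games of \textbf{fixed length} $\alpha$ are defined like $H(A)$, with rounds indexed by $\xi<\alpha$.

\begin{fact}[Woodin, Martin--Steel, Trang; see {\cite[Section~3]{Ag}}]\label{f.long}
If all analytic games of length $\omega^2$ are determined, then $L(\mathbb R)\models\mathrm{AD}$.
\end{fact}

Let $\LO\subseteq 2^{\nat\times\nat}$ be the space of strict linear orders on $\nat$.

\begin{defi}
For $A\subseteq\LO\times2^\nat$, the \textbf{enumeration game} $E(A)$ is played as follows. In each round, I names a natural number $n$ that she has not named before, and II replies with a bit $y(n)$. The game continues transfinitely until every number has been named. If $\prec$ is the order in which they were named, then II wins if and only if $(\prec,y)\in A$. We call the game Borel or analytic if $A$ is.
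\end{defi}

A game of \textbf{continuously coded length} is given by a partial function $\nu$ from $\nat^\nat$ to $\nat$ and a set $C$ of countable sequences of reals. In round $\xi$ the players alternate natural numbers and produce a real $y_\xi$. The game ends as soon as $\nu(y_\xi)$ is undefined or repeats an earlier value, and I wins if the sequence of reals lies in $C$. Consider the statement
\begin{itemize}
\item[(N)] every such game is determined when $\nu$ is continuous and $C$ is $\mathbf{\Sigma}^1_2$ in the codes.
\end{itemize}
Neeman \cite{Ne1,Ne2} proved (N) from large cardinal hypotheses at the level of a cardinal that is strong past a Woodin cardinal.

\section{Recording the order of the questions}

\textbf{Informal outline.} We divide some of the pairs into blocks. In a graph with our property, each block contains exactly one irrelevant pair, its \emph{receipt}, and changing any pair other than a receipt destroys the property. Hider therefore wants every receipt to be a pair that has already been asked. The blocks are linearly ordered, and each block must list the receipts of all earlier blocks. To misreport the order, Hider has to name the receipt of a block that Seeker has not touched. She then leaves that pair white and wins.

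\subsubsection*{\textbf{3.1. Frames}}

\begin{defi}
A \textbf{board} is a set $D$ with six functions $f_1,\ldots,f_6:D\to D$ such that $u\mapsto(f_1(u),f_2(u))$ is a bijection from $D$ onto $D^2$, and $f_3,\ldots,f_6$ are constant with four different values. We write $\pi_1,\pi_2$ for $f_1,f_2$, we write $\pr{\cdot}{\cdot}$ for the inverse of the bijection, and we call the four constants $0,1,2,3$.
\end{defi}

Boards are infinite and exist in every infinite cardinality. A board is \textbf{standard} if it is isomorphic to $\nat$ with Cantor's pairing function and the constants $0,1,2,3$. There $\pi_1(n),\pi_2(n)<n$ for $n\geq4$, so every element is built from the constants by pairing. Hence the isomorphism is unique, and we identify a standard board with $\nat$.

\begin{defi}
A graph is a \textbf{frame} if it has a clique $C$ of size $40$ with the following properties.
\begin{itemize}
\item[(F1)] Every vertex outside $C$ has exactly $2j$ neighbors in $C$ for some $j\leq13$, called its \textbf{type}. Exactly one vertex $a$ has type $13$. Let $D$, $P_i$ and $Q_i$ ($1\leq i\leq6$) be the sets of vertices of type $0$, $2i-1$ and $2i$, respectively.
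\item[(F2)] Every vertex of $D$ has exactly one neighbor in each $P_i$. Every vertex of $P_i$ has exactly one neighbor in $D$ and exactly one in $Q_i$. Every vertex of $Q_i$ has exactly one neighbor in $P_i$ and exactly one in $D$.
\item[(F3)] Every edge disjoint from $C$ is either mentioned in (F2) or joins $a$ to $D$.
\item[(F4)] For $u\in D$, let $f_i(u)\in D$ be the end of the walk that leads from $u$ to $P_i$, then to $Q_i$, then back to $D$. These functions make $D$ a board.
\end{itemize}
The pairs $\{a,u\}$ with $u\in D$ are the \textbf{variables} of the frame.
\end{defi}

Every board occurs in a frame, and the variables can be given arbitrary values.

\begin{lemma}\label{l.frame}
Let $G$ be a frame.
\begin{itemize}
\item[(a)] Every clique of size $39$ is contained in $C$. In particular, $C$, the types and the board are determined by $G$.
\item[(b)] If $e$ is a variable, then $G^e$ is a frame with the same board. For any other pair $e$, the graph $G^e$ is not a frame.
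\end{itemize}
\end{lemma}

\begin{proof}
(a) The graph $G-C$ is $3$-colorable, with classes $D$, $\{a\}\cup\bigcup_i P_i$ and $\bigcup_i Q_i$. So a clique not contained in $C$ has at most $26+3$ vertices.

(b) The first statement is clear. Suppose that $e$ is not a variable and $G^e$ is a frame with clique $C'$. Some $39$ vertices of $C$ still form a clique in $G^e$, so they lie in $C'$ by (a). A vertex outside $C$ has at most $27$ neighbors in $C$ in $G^e$. Hence $C'=C$, and $e\not\subseteq C$. If $e$ has one end in $C$, then the other end has an odd number of neighbors in $C$, which is impossible. So $e$ is disjoint from $C$ and the types are unchanged. If $e$ joins two of the sets $D,P_i,Q_i$ for some $i$, then (F2) fails at an end of $e$ in $P_i\cup Q_i$. Otherwise $e\notin G$, and (F3) fails in $G^e$.
\end{proof}

\subsubsection*{\textbf{3.2. Records}}

For $b\in D$, the \textbf{block} $b$ consists of the variables $\{a,\pr bu\}$ with $u\in D$. We identify the block with the element $b$. Its \textbf{word} $z_b:D\to\{0,1\}$ is defined by letting $z_b(u)=1$ if and only if $\{a,\pr bu\}$ is an edge. The \textbf{codeword} of a set $m\subseteq D$ is the characteristic function of
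\[
\{\pr ji:\ j\in\{0,1,2,3\},\ i\in m\}.
\]
Codewords of different sets differ in at least four places.

\begin{defi}
An \textbf{ordered board} is a triple $(D,\prec,y)$, where $D$ is a board, $\prec$ is a linear order on $D$ and $y:D\to D$. We call $y(b)$ the \textbf{reply} of the block $b$. The \textbf{bit} of $b$ is $1$ if $y(b)=1$, and $0$ otherwise.

Given also $v:D\to D$, the \textbf{message} $m_b$ of $b$ is the set of the following elements:
\begin{itemize}
\item $\pr0{v(b)}$ and $\pr1{y(b)}$;
\item $\pr2{\pr c{v(c)}}$ for every $c\prec b$;
\item $\pr3c$ if $c$ is the immediate predecessor of $b$, and $\pr3b$ if $b$ is least.
\end{itemize}
A frame with board $D$ \textbf{records} $(D,\prec,y)$ if there is $v$ such that, for every $b$, the word $z_b$ agrees with the codeword of $m_b$ except possibly at $v(b)$. The variable $\{a,\pr b{v(b)}\}$ is the \textbf{receipt} of $b$.
\end{defi}

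In such a frame we have
\begin{equation}\label{e.majority}
i\in m_b\iff z_b(\pr ji)=1\text{ for at least three }j\in\{0,1,2,3\}.
\end{equation}
So the frame determines the messages, and through them $v$, $y$ and $\prec$.

\begin{defi}
For an isomorphism-invariant class $\calb$ of ordered boards, let $\cals(\calb)$ be the property of being a frame that records a member of $\calb$.
\end{defi}

\begin{lemma}\label{l.receipt}
Let $G\in\cals(\calb)$. Then $G^e\in\cals(\calb)$ if and only if $e$ is a receipt.
\end{lemma}

\begin{proof}
Changing a receipt does not change what is recorded. By Lemma~\ref{l.frame}, it remains to consider a variable $e=\{a,\pr bu\}$ with $u\neq v(b)$. Suppose that $G^e$ records some ordered board, and let $m'$ be the message of $b$ in $G^e$. The word of $b$ in $G^e$ is within distance $1$ of the codeword of $m'$ and within distance $2$ of the codeword of $m_b$. Hence $m'=m_b$, so the exceptional place is again $v(b)$. But the word disagrees with the codeword at $u$, a contradiction.
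\end{proof}

\begin{lemma}\label{l.complexity}
\textup{(a)} If a single first-order sentence defines $\calb$, then $\cals(\calb)$ is first-order, and its sentence is computable from that of $\calb$.

\textup{(b)} The set $R$ of frames on $\nat$ that record an ordered standard board is $G_\delta$. On $R$, the order $\prec$, the function $y$, and the relations ``$b$ is least'' and ``$c$ is the immediate predecessor of $b$'' depend continuously on the graph.
\end{lemma}

\begin{proof}
Define sets $m_b$ by \eqref{e.majority}. A frame records an ordered board if and only if the following hold.
\begin{itemize}
\item[(1)] Each $m_b$ contains exactly one element of the form $\pr0u$ and exactly one of the form $\pr1u$. This defines $v$ and $y$.
\item[(2)] The relation $c\prec b\iff\pr2{\pr c{v(c)}}\in m_b$ is a linear order.
\item[(3)] Each $m_b$ is the message that $\prec$, $y$ and $v$ prescribe.
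\item[(4)] Each $z_b$ agrees with the codeword of $m_b$ outside $v(b)$.
\end{itemize}
These conditions and (F1)--(F4) are first-order, which proves (a).

For (b), being a frame means that a $40$-clique exists and that every $40$-clique satisfies (F1)--(F4). This is a $G_\delta$ condition. On the set of frames, each value of the board operations, and the truth of each statement $i\in m_b$, is determined by finitely many pairs. A board is standard if closed terms satisfy the same equations and inequations as in $\nat$ and every element is the value of a closed term. This condition and (1) are therefore $G_\delta$. Where they hold, $v$, $y$ and $\prec$ are continuous. Then (2) and (4) are relatively closed, and (3) is of the form $\forall\exists$ in continuous data. Finally, the two relations in the statement can be read off from the elements $\pr3c$ of the messages.
\end{proof}

\subsubsection*{\textbf{3.3. Honest play by Hider}}

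For the rest of this section, $\cals=\cals(\calb)$ and the game is $G(\cals)$ or $T_V(\cals)$.

An \textbf{honest} Hider fixes a frame on $V$, with standard board if $V=\nat$, and answers all pairs other than variables according to it. When Seeker asks a variable $\{a,\pr bu\}$ of a block $b$ for the first time, we say that she \textbf{opens} $b$. Hider then sets $v(b)=u$, places $b$ after all blocks opened earlier, and chooses a reply $y(b)$. This determines $m_b$, and he answers all variables of $b$ according to its codeword. His only freedom is the choice of the replies.

A well-ordered sequence of blocks with replies \textbf{begins} an ordered board if it is an initial segment of it, with the same order and the same replies.

\begin{lemma}\label{l.honest}
If Hider plays honestly and the sequence of opened blocks begins a member of $\calb$ on his board, then he wins the run.
\end{lemma}

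\begin{proof}
Take such a member of $\calb$, and choose $v(b)$ arbitrarily for the unopened blocks. The resulting codewords give a completion $G\in\cals$ of the final position. If no pair is white, Hider has won. Otherwise some white pair $e$ is not a receipt of $G$. Indeed, the receipts of opened blocks have been asked, and all variables of an unopened block are white. By Lemma~\ref{l.receipt}, the completion $G^e$ is not in $\cals$, so the position does not decide $\cals$.
\end{proof}

\subsubsection*{\textbf{3.4. Auditing by Seeker}}

Hider need not be honest, and Seeker does not know in advance where the variables are. We now describe how she copes with this.

A \textbf{model} of a position is a completion that lies in $\cals$. A \textbf{search} goes through the vertices in a fixed well-order of type $|V|$ and stops at the first vertex that passes a given test. Seeker looks up the colors of pairs that she has already asked. If she ever reaches a position without a model, she asks all white pairs but one. Otherwise she follows this plan.

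\textbf{Stage 1: finding the frame.} She sets one pair aside and asks the others, in order type $|V|$, until a green clique of size $39$ appears. She searches for a common neighbor of this clique, which gives $C$. From now on she can find the type of any vertex by $40$ questions, and she searches for $a$.

For $u\in D$, she can compute $f_i(u)$ by three searches. In them she always finds the type of a candidate first, and asks about adjacency only if the type is the right one. She can compute $\pr u{u'}$ by searching for the element with projections $u$ and $u'$. None of these computations asks a variable. In $T_V(\cals)$, she now computes the whole board.

Fewer than $|V|$ pairs were asked before the $39$-clique appeared, and only these can be variables asked so far. She computes the set $O$ of blocks to which they belong. Thus $|O|<|V|$.

\textbf{Audits.} Suppose that $O'$ is a set of blocks that contains every block with an asked variable. To \textbf{audit} $O'$, Seeker goes through all $i\in D$ and tests, for each $b\in O'$, whether $i\in m_b$. She uses \eqref{e.majority}, so she asks only variables of blocks in $O'$.

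Suppose she finds an element $\pr2{\pr cu}$ of some $m_b$ with $c\notin O'$. We then say that she has \textbf{caught} Hider. She locates the variable $e=\{a,\pr cu\}$, which is white, and asks every other pair. If one of the two remaining completions lies in $\cals$, then $e$ is a receipt of it, so the other lies in $\cals$ too. Hence she wins.

In $T_V(\cals)$ she carries out all the tests. If she does not catch Hider, then $O'$ is an initial segment of $\prec$ in every model, and she knows its order and its replies.

In $G(\cals)$ the set $O'$ will be finite. She stops the audit when she has found the replies of all blocks of $O'$, together with a listing $b_0,\ldots,b_k$ of $O'$ such that $\pr3{b_0}\in m_{b_0}$ and $\pr3{b_j}\in m_{b_{j+1}}$ for $j<k$. Again $O'$ is then an initial segment in every model. If the answers come from a graph in $\cals$, this audit takes finitely many turns: she finds the listing if $O'$ is an initial segment, and she catches Hider if it is not.

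\textbf{Stage 2: opening blocks.} She audits $O$, if it is nonempty. Then she chooses distinct blocks $d_0,d_1,\ldots$ outside $O$, one at a time. After choosing $d_\xi$, she audits $O\cup\{d_\eta:\eta\leq\xi\}$. In particular, she learns $y(d_\xi)$ before she chooses the next block. In $G(\cals)$ she chooses $\omega$ blocks, each by a search. In $T_V(\cals)$ she continues until no block is left. Her only freedom is the choice of the blocks $d_\xi$.

\begin{lemma}\label{l.audit}
If Seeker follows this plan and does not win the run, then she completes the plan. Moreover, some member of $\calb$ agrees with everything that she has computed, has $O$ as an initial segment, and has $d_0\prec d_1\prec\cdots$ as the blocks that come next.
\end{lemma}

\begin{proof}
\textbf{Claim.} As long as she follows the plan, even at its end, some pair is white.

Until the $39$-clique appears, the pair that was set aside is white. Afterwards, every pair that she asks meets $C$ (or the $39$-clique, while $C$ is not yet known), or joins two vertices whose types are known and different. Divide the remaining vertices into finitely many classes according to their types, with one class for the vertices of unknown type. Some class has $|V|$ elements, and fewer than $|V|$ pairs inside it have been asked. This proves the claim.

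So she wins if $T_V(\cals)$ ends while she is following the plan. She also wins if she catches Hider, or if the plan leads to a position without a model. The last case includes a search or an audit that never succeeds. Indeed, a model of the resulting position would give her the same answers, and against a graph in $\cals$ every search and every audit of the plan succeeds.

Thus, if she does not win, she completes the plan and the resulting position has a model $G$. All her computations are correct in $G$ by Lemma~\ref{l.frame}(a) and \eqref{e.majority}. Every audited set is an initial segment of the order recorded by $G$, and these sets grow by one block at a time. So the ordered board recorded by $G$ is as required.
\end{proof}

As a first application, we obtain a strong positive answer to a question from \cite[Section~7]{EKK}, which asks for a Borel property that separates the two games.

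\begin{cor}
Some first-order property is strongly $\infty$-elusive but not elusive on $\nat$.
\end{cor}

\begin{proof}
Let $\calb$ say that $\prec$ has no largest element. Every sequence of length at most $\omega$ begins a member of $\calb$, so an honest Hider wins $G(\cals(\calb))$. In $T_\nat(\cals(\calb))$, Seeker audits and chooses the blocks outside $O$ in order type $\omega+1$. She wins by Lemma~\ref{l.audit}.
\end{proof}

\section{The game of length $\omega$}

\begin{theorem}\label{t.omega}
The following are equivalent.
\begin{itemize}
\item[(a)] $G(\cals)$ is determined for every $G_\delta$ graph property $\cals$.
\item[(b)] $G(\cals)$ is determined for every Borel graph property $\cals$.
\item[(c)] $x^\sharp$ exists for every real $x$.
\end{itemize}
Moreover, $G(\cals)$ is determined for every first-order property $\cals$ if and only if $0^\sharp$ exists.
\end{theorem}

We call $b$ a \textbf{$j$-block} if $\pi_1(b)=j$. The $0$-blocks and $1$-blocks are \textbf{main}, and all other blocks are \textbf{spare}. Let $b_0,b_1,\ldots$ be an infinite sequence of distinct blocks with replies, only finitely many of which are spare. Let $k$ be least such that $b_k,b_{k+1},\ldots$ are all main. The \textbf{play} of the sequence is the pair $(p,q)$ given by
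\[
p(n)=\pi_1(b_{k+2n}),\qquad q(n)=\text{the bit of }b_{k+2n}.
\]
So opening a spare block restarts the play. This lets Seeker discard the blocks that she touched by accident in Stage~1. The ignored terms $b_{k+2n+1}$ let her use up all main blocks, which we need for first-order properties.

\begin{defi}
A class $\calb$ is \textbf{adequate} for $A\subseteq2^\nat\times2^\nat$ if the following hold.
\begin{itemize}
\item[(A1)] Suppose that a member of $\calb$ has an initial segment of type $\omega$ that contains all main blocks and only finitely many spare blocks. Then the play of this segment lies in $A$.
\item[(A2)] Every sequence of at most $\omega$ distinct blocks of the standard board, with replies in $\{0,1\}$, begins a member of $\calb$ on that board, except possibly when the sequence is infinite, has finitely many spare terms, and has its play outside $A$.
\end{itemize}
\end{defi}

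\begin{lemma}\label{l.adequate}
If $\calb$ is adequate for $A$, then $G(\cals(\calb))$ is equivalent to $H(A)$.
\end{lemma}

\begin{proof}
\textbf{(1) If II wins, then Hider wins.} Let $\tau$ be a winning strategy for II. Hider plays honestly. At the start, and after each spare block, he begins a new run of $H(A)$. He reads the moves of I from every second opened block, as in the definition of the play, and replies to them according to $\tau$. His other replies are $0$. If the sequence of opened blocks has a play, then it follows $\tau$ and lies in $A$. So he wins by (A2) and Lemma~\ref{l.honest}.

\textbf{(2) If Seeker wins, then I wins.} Let her winning strategy play against an honest Hider with replies in $\{0,1\}$. By (A2) and Lemma~\ref{l.honest}, every run opens infinitely many blocks, only finitely many of them are spare, and the play lies outside $A$. For $s\in2^{<\omega}$, let $b(s)$ be the block opened next after the replies $s$.

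Call $s$ a \emph{restart} if it is empty or its last bit is the reply to a spare block. Some restart $s$ has no proper extension that is a restart. Otherwise an increasing sequence of restarts would give a run with infinitely many spare blocks. For this $s$, all blocks $b(s')$ with $s'\supseteq s$ are main. Let I play
\[
p(n)=\pi_1\bigl(b(s^\frown(q(0),0,q(1),0,\ldots,q(n-1),0))\bigr).
\]
Every resulting pair $(p,q)$ is the play of a run, so it lies outside $A$.

For the other two implications, Seeker audits and chooses her blocks as follows. The block $d_0$ is spare. The block $d_{2n+1}$ is a $p(n)$-block, where $p(n)$ is the next move of I, and its bit is taken as the move $q(n)$ of II. The block $d_{2n+2}$ is the first main block, in the order of the vertices, that is neither in $O$ nor chosen before. By Lemma~\ref{l.audit} and (A1), if she does not win the run, then all the bits $q(n)$ are produced and $(p,q)\in A$.

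\textbf{(3) If I wins, then Seeker wins.} She takes the moves $p(n)$ from a winning strategy for I.

\textbf{(4) If Hider wins, then II wins.} Player II runs this procedure against Hider's winning strategy, using the actual moves $p(n)$ of I. He obtains $q(n)$ before $p(n+1)$ is needed, and $(p,q)\in A$.
\end{proof}

In the next two lemmas, $B\subseteq(2^\nat)^3$ and $A=\{(p,q):\exists w\ (p,q,w)\in B\}$. The witness $w$ will be stored in blocks that Seeker never opens. Its existential quantifier thus becomes the quantifier over completions.

\begin{lemma}\label{l.gdelta}
There is an adequate class $\calb$ for $A$ such that $\cals(\calb)$ is $G_\delta$, Borel or projective whenever $B$ is.
\end{lemma}

\begin{proof}
Let $\calb$ consist of the ordered standard boards with the following two properties. First, the order has an initial segment $b_0\prec b_1\prec\cdots$ of type $\omega$. Second, if only finitely many $b_n$ are spare, then $(p,q,w)\in B$. Here $(p,q)$ is the play of the segment, and $w$ lists the bits of the spare blocks outside the segment, in their natural order as elements of $\nat$.

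Condition (A1) is clear. For (A2), first extend a finite sequence by infinitely many spare blocks. Given an infinite sequence, put the remaining blocks after it in any order. If the sequence has finitely many spare terms and its play lies in $A$, choose the remaining bits so that they spell out a witness.

We compute the complexity within the set $R$ of Lemma~\ref{l.complexity}. The existence of $b_n$ is an open condition, and $b_n$ is a continuous function of the graph where it exists. So the first property is $G_\delta$. Given the first property, the second is the conjunction over all $k$ of the following statement: either $k>0$ and $b_{k-1}$ is main, or $b_n$ is spare for some $n\geq k$, or $(p,q,w)\in B$. The first two alternatives define an open set. On its complement, $(p,q,w)$ is continuous. The complexity claim follows.
\end{proof}

\begin{lemma}\label{l.firstorder}
If $B$ is defined by an arithmetical formula $\varphi$, then there is an adequate class $\calb$ for $A$ that is defined by a first-order sentence, computable from $\varphi$.
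\end{lemma}

\begin{proof}
Let $K$ be the set of blocks $b$ such that $b\preceq c$ for some main block $c$. For $t\in D$, put
\[
Y_t=\{i\in D:\ y(\pr2{\pr ti})=1\}.
\]
By means of the pairing function, a subset of $D$ codes any fixed finite list of relations on $D$. Let $\calb$ be defined by the disjunction of the following statements.
\begin{itemize}
\item[(i)] Some main block has a predecessor but no immediate predecessor.
\item[(ii)] Every element of $K$ precedes a spare element of $K$.
\item[(iii)] For some $t$, the set $Y_t$ codes operations $+$ and $\cdot$ on $K$ and a set $w\subseteq K$ with the following properties. The operations satisfy the usual recursion equations with respect to the least element and the successor function of $(K,\prec)$, and $\varphi(p,q,w)$ holds in $(K,\prec,+,\cdot)$. Here $p$ and $q$ are given by the definition of the play, which is first-order in $\prec$, $+$, $y$ and the board.
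\end{itemize}

Under the hypothesis of (A1), the set $K$ is the given segment of type $\omega$, so (i) and (ii) fail. The recursion equations force $+$ and $\cdot$ to be the true operations. Hence (iii) says that the play has a witness, and (A1) holds.

For (A2), we may extend a finite sequence to an infinite one that omits a main block. So assume that the sequence is infinite. If it omits a main block, put that block immediately after it; then (i) holds. Otherwise put the remaining blocks after it in any order, so that $K$ is the given sequence. If it has infinitely many spare terms, then (ii) holds. If it has finitely many, then for some $t$ it contains no block $\pr2{\pr ti}$. We are therefore free to choose $Y_t$, and if the play lies in $A$ we can satisfy (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.omega}]
Seeker wins a run of $G(\cals)$ if and only if some pair stays white and any two completions agree on $\cals$. If $\cals$ is Borel, this condition is co-analytic, as observed in \cite{EKK}. If $\cals$ is first-order, it is lightface $\Pi^1_1$. By Fact~\ref{f.sharps}, (c) implies (b), and $0^\sharp$ gives determinacy for first-order properties. Clearly (b) implies (a).

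Assume (a), and let $A$ be analytic. Write $A$ as the projection of a $G_\delta$ set. By Lemmas~\ref{l.adequate} and \ref{l.gdelta}, the game $H(A)$ is equivalent to $G(\cals)$ for a $G_\delta$ property $\cals$, so it is determined. Fact~\ref{f.sharps} gives (c). In the same way, Lemmas~\ref{l.complexity}, \ref{l.adequate} and \ref{l.firstorder} show that determinacy for first-order properties implies the determinacy of all $\Sigma^1_1$ games, and hence the existence of $0^\sharp$.
\end{proof}

Taking $B=A\times2^\nat$ in Lemma~\ref{l.gdelta} shows that \emph{every} game $H(A)$ is equivalent to a game $G(\cals)$. In particular, determinacy for projective graph properties is equivalent to Projective Determinacy.

\begin{cor}\label{c.complete}
The set of first-order sentences that define an $\infty$-elusive property is $\Pi^1_2$-complete.
\end{cor}

\begin{proof}
Seeker's winning set is $\Pi^1_1$, uniformly in the sentence. So the existence of a winning strategy for her is a $\Sigma^1_2$ statement. Conversely, every $\Sigma^1_2$ subset of $\nat$ has the form $\{e:\exists p\,\forall w\ \neg\varphi(e,p,w)\}$ with $\varphi$ arithmetical and $p,w\in2^\nat$. Put $A_e=\{(p,q):\exists w\ \varphi(e,p,w)\}$. Then $e$ belongs to the set if and only if I has a winning strategy in $H(A_e)$. From $e$ we can compute a sentence whose game is equivalent to $H(A_e)$.
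\end{proof}

\section{The transfinite game on $\nat$}

\begin{theorem}\label{t.transfinite}
The following are equivalent.
\begin{itemize}
\item[(a)] $T_\nat(\cals)$ is determined for every $G_\delta$ graph property $\cals$.
\item[(b)] $T_\nat(\cals)$ is determined for every Borel graph property $\cals$.
\item[(c)] Every Borel enumeration game is determined.
\item[(d)] Every analytic enumeration game is determined.
\end{itemize}
These statements imply that analytic games of every fixed countable length are determined, and hence that $L(\mathbb R)\models\mathrm{AD}$. They follow from \textup{(N)}.
\end{theorem}

\begin{lemma}\label{l.enumeration}
Every analytic enumeration game $E(A)$ is equivalent to $T_\nat(\cals)$ for some $G_\delta$ graph property $\cals$.
\end{lemma}

\begin{proof}
Let $A$ be the projection of a $G_\delta$ set $B\subseteq\LO\times2^\nat\times2^\nat$. In an ordered standard board, \emph{session $t$} is the set of blocks $\pr tn$ with $n\in\nat$. Its order and its bits give a point $(\prec_t,y_t)\in\LO\times2^\nat$. A session is \emph{clean} if it is an interval of $\prec$ preceded by only finitely many blocks. At most one session is clean.

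Let $\calb$ consist of the ordered standard boards in which every clean session $t$ satisfies $(\prec_t,y_t,w)\in B$. Here $w$ lists the bits of the blocks that come after the session, in their natural order as elements of $\nat$. Put $\cals=\cals(\calb)$.

Fix $t$ and $k$. Within $R$, it is an open condition that the first $k$ blocks exist and lie outside session $t$. Given this, it is a closed condition that all other blocks outside the session come after it. Where both conditions hold, $(\prec_t,y_t,w)$ is continuous. Taking the conjunction over $t$ and $k$, we see that $\cals$ is $G_\delta$.

When Hider plays honestly and the game ends before all blocks are opened, we imagine that the remaining blocks are opened in increasing order, and that he continues to reply.

\textbf{(1) If II wins, then Hider wins.} Hider plays honestly and follows a winning strategy for II in each session separately. If at some moment a clean session has been completed, then its run lies in $A$. He then chooses a witness $w$ and gives the remaining replies according to $w$. The resulting ordered board lies in $\calb$, so Lemma~\ref{l.honest} applies.

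\textbf{(2) If Seeker wins, then I wins.} Let her winning strategy play against an honest Hider with replies in $\{0,1\}$. For a sequence $s$ of replies, let $b(s)$ be the block opened next. By Lemma~\ref{l.honest}, no run produces a member of $\calb$. In particular, every run has a clean session.

Call a finite sequence $s$ \emph{fresh} if $b(s)$ is the first opened block of its session. The empty sequence is fresh.

\textbf{Claim.} There is a fresh $s$ such that the session of $b(s)$ is clean in every run that extends $s$.

Suppose not. Given a fresh $s$, take a run extending $s$ in which the session of $b(s)$ is not clean. The clean session of this run starts at a fresh $s'\neq s$, and it contains every later block that has finitely many predecessors. So $s'$ cannot be shorter than $s$, and it extends $s$ properly. By iteration we get a run whose first $\omega$ blocks meet infinitely many sessions. This run has no clean session, a contradiction that proves the claim.

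Fix $s$ as in the claim. After $s$, Seeker opens all blocks of one session $t$ before any other block. This defines a strategy for I in $E(A)$. If some run following it were in $A$, Hider could continue with the bits of a witness and produce a member of $\calb$. So the strategy is winning.

For the other two implications, Seeker audits. If the board that she computes is not standard, she has won. Otherwise she picks a session $t$ disjoint from the finite set $O$. She chooses the block $\pr tn$ when I names $n$, and takes its bit as the reply of II. When the session is exhausted, she chooses the remaining blocks in any order. Session $t$ is then clean. By Lemma~\ref{l.audit}, if she does not win, then the run of $E(A)$ is completed and lies in $A$.

\textbf{(3) If I wins, then Seeker wins.} She takes the moves of I from a winning strategy.

\textbf{(4) If Hider wins, then II wins.} Player II runs this procedure against Hider's winning strategy, using the actual moves of I.
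\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.transfinite}]
The implications (d)$\Rightarrow$(c) and (b)$\Rightarrow$(a) are trivial, and (a)$\Rightarrow$(d) is Lemma~\ref{l.enumeration}.

For (c)$\Rightarrow$(b), let $\cals$ be Borel, and identify $\nat$ with the set of pairs. Consider the enumeration game in which the replies form a graph $G$, and I wins if and only if there is a last pair $e$ and $G\in\cals\iff G^e\in\cals$. This game is Borel. A winning strategy for I wins $T_\nat(\cals)$ for Seeker, since $\cals$ is decided before the last pair is asked. A winning strategy for II wins $T_\nat(\cals)$ for Hider. Indeed, if $\cals$ were decided while some pair was white, then I could name the remaining pairs, keeping one for last, and defeat that strategy.

Next, assume (d) and consider an analytic game of countable length $\alpha\geq\omega$. Identify $\nat$ with $\alpha\times\{0,1\}$. In the enumeration game, I loses unless she names the elements $(\xi,j)$ in nondecreasing order of $\xi$. If she obeys this rule, let $p(\xi)$ be the $j$ for which $(\xi,j)$ is named first, and let $q(\xi)$ be the reply to it. The winner is then decided by $(p,q)$ as in the given game. This enumeration game is analytic, and a winning strategy for either player gives one in the game of length $\alpha$. Fact~\ref{f.long} now yields $L(\mathbb R)\models\mathrm{AD}$.

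Finally, $E(A)$ is a game of continuously coded length. Take $\nu(y_\xi)=y_\xi(0)$ as the number named by I, and the parity of $y_\xi(1)$ as the reply of II. Declare I the winner if she has named every number before her first repetition and the resulting run lies outside $A$. For analytic $A$, this condition is $\mathbf{\Pi}^1_1$ in the codes. So (N) implies (d).
\end{proof}

\section{Uncountable vertex sets}

\begin{theorem}\label{t.uncountable}
There is a first-order property $\cals$ such that $T_V(\cals)$ is undetermined for every uncountable set $V$.
\end{theorem}

\begin{proof}
\textbf{Informal outline.} We use the classical undetermined game in which two players choose countable ordinals and compete over whether their supremum lies in a stationary, co-stationary set. Seeker proposes the set and Hider chooses a side, so the set does not have to be definable.

\textbf{Detailed proof.} For a block $b$, put $\mu(b)=\pi_2(\pi_2(b))$. A \emph{match} in an ordered board is a pair $r\prec g$ with the following properties: $r$ is a $2$-block, and the open interval $(r,g)$ is nonempty, consists of $3$-blocks, has no largest element, and contains only elements that have an immediate predecessor. In a well-order, $(r,g)$ then consists of the $\omega$ blocks that follow $r$. Let
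\[
X=\{c\prec r:\ c=\mu(b)\text{ or }c=y(b)\text{ for some }b\in(r,g)\}.
\]
The match is \emph{won} if $X$ has a least upper bound $\delta$, and $\delta$ is a $1$-block if and only if $y(r)=1$. Let $\calb$ be the class of ordered boards without a won match. It is defined by a first-order sentence, so $\cals=\cals(\calb)$ is first-order.

\textbf{Claim 1.} Seeker has no winning strategy.

Fix a strategy for her, and let Hider play honestly. As in the previous section, we imagine that any blocks left at the end of the game are opened in some fixed order. Thus the next block is always determined by the earlier replies.

Whenever a $2$-block $r$ is opened, Hider considers two continuations, one with $y(r)=0$ and one with $y(r)=1$. If the $n$th blocks after $r$ in these continuations are $3$-blocks $b_n$ and $b'_n$, he replies $\mu(b'_n)$ to $b_n$ and $\mu(b_n)$ to $b'_n$. If one continuation fails to produce a $3$-block at some finite step, he follows it up to that step, and no match starts at $r$. Otherwise the two continuations give the same set $X$. Its least upper bound depends only on the order up to $r$, so a match starting at $r$ is won in at most one of them. He follows one in which it is not won. All his other replies are $0$.

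The resulting well-ordered board has no won match, so Hider wins this run by Lemma~\ref{l.honest}.

\textbf{Claim 2.} Hider has no winning strategy.

Suppose that he has one, and let Seeker audit against it. By Lemma~\ref{l.audit}, she completes the plan whichever blocks she chooses. Fix a set $Z\subseteq\omega_1$ such that both $Z$ and its complement are stationary. The board has $|V|$ elements and $|O|<|V|$, so all the choices below are available.

She first chooses blocks $d_\xi$ for $\xi<\omega_1$, where $d_\xi$ is a $1$-block if $\xi\in Z$ and a $0$-block otherwise. Then she chooses a $2$-block $r$ and learns $y(r)$. For a finite sequence $\xi_0,\ldots,\xi_n$ of countable ordinals, let $F(\xi_0,\ldots,\xi_n)$ be the last reply that she receives if she next chooses, by a fixed rule, $3$-blocks $b_0,\ldots,b_n$ with $\mu(b_j)=d_{\xi_j}$.

Consider the limit ordinals $\gamma<\omega_1$ with the following property: whenever $\xi_0,\ldots,\xi_n<\gamma$ and $F(\xi_0,\ldots,\xi_n)=d_\eta$, we have $\eta<\gamma$. They form a closed unbounded set. So there is such a $\gamma$ with $\gamma\in Z\iff y(r)=1$.

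Seeker plays an increasing sequence $(\xi_n)_{n<\omega}$ cofinal in $\gamma$, and then chooses all remaining blocks. Let $g$ be the first of these. Then $r\prec g$ is a match. Its set $X$ contains every $d_{\xi_n}$, and consists of elements of $O$ and blocks $d_\eta$ with $\eta<\gamma$. So its least upper bound is $d_\gamma$, and the match is won. No member of $\calb$ has this order and these replies, which contradicts Lemma~\ref{l.audit}.
\end{proof}

\section{Open problems}

For monotone Borel properties, $G(\cals)$ is determined in ZFC by \cite{EKK}. That argument does not apply to the transfinite game, and our construction is far from monotone.

\begin{question}
Does ZFC prove that $T_\nat(\cals)$ is determined for every monotone Borel property $\cals$? Does it prove this for every closed property?
\end{question}

Theorem~\ref{t.transfinite} places the transfinite game between games of fixed countable length and games of continuously coded length, but we have not matched it with a particular large cardinal. Gappo and M\"uller \cite{GM} have found such a match for a game just beyond fixed countable length.

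\begin{question}
What is the exact large cardinal strength of the determinacy of Borel enumeration games?
\end{question}

\end{document}
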